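\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bfl}{\mathbf l}
\newcommand{\bfr}{\mathbf r}
\newcommand{\bfe}{\mathbf e}
\newcommand{\sk}{\mathsf k}
\newcommand{\sB}{\mathsf B}
\newcommand{\sU}{\mathsf U}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}

\title[Uniform stability and global Darcy approximation]{Uniform nonlinear stability and
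global-in-time Darcy approximation for convective Turing patterns with conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the small periodic waves that emerge from a convective Turing bifurcation in a general
quasilinear parabolic system with $m\ge0$ conservation laws. Under conditions on the amplitude
equations that are sharp up to borderline cases, we prove that waves of amplitude $\e$ are nonlinearly
stable uniformly in $\e$. The perturbation may be a fixed fraction of the wave in the Ginzburg--Landau
scaling, and the constants in the decay estimates do not depend on $\e$. We then show that the
perturbed solution stays within $O(\e^2|\log\e|)$ of the Darcy (reduced Ginzburg--Landau) approximation
for all $t\ge0$, and not only for $t\lesssim\e^{-2}$. The mean modes are fully coupled to the pattern and
their data need not be prepared. The modes transverse to the Darcy manifold eventually decay at the
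diffusive rate with a coefficient $O(\e)$. This proves a conjecture of Wheeler and Zumbrun.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper we follow perturbations of small Turing patterns for all time, with estimates that
survive as the amplitude of the pattern tends to zero. We work with the systems
\begin{equation}\label{pde}
u_t+f(u,\nu)_x-(\cD(u,\nu)u_x)_x=R(u,\nu),\qquad \Pi R\equiv0,\qquad x\in\R,
\end{equation}
studied by Wheeler and Zumbrun \cite{WZ1,WZ2} in connection with biomorphology. Here $u$ is a real
vector, $\Pi u$ denotes its last $m\ge0$ components, which are conserved, and $\nu$ is a bifurcation
parameter. We assume that $f,\cD,R$ are real analytic near $(0,0)$ and that $R(0,\nu)=0$.

Let $S(\zeta,\nu)=-\zeta^2\cD-i\zeta f_u+R_u$ be the symbol of the linearization at $u=0$. Scale $x$ so that
the critical wave number is $1$. Throughout, $\theta$ denotes a small positive constant. The bifurcation
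hypotheses are the following.
\begin{enumerate}
\item[(H1)] The eigenvalues of $\cD(0,0)$ have positive real part.
\item[(H2)] For $\zeta>0$ the eigenvalues of $S(\zeta,0)$ have negative real part, except for one simple
eigenvalue $\lambda(1,0)\in i\R$ at $\zeta=1$. The numbers $a=-\frac12\lambda_{\zeta\zeta}(1,0)$ and
$b=\lambda_\nu(1,0)$ have positive real part.
\item[(H3)] The eigenvalues of $S(0,0)|_{\ker\Pi}$ have negative real part. For small $\zeta$, the $m$ small
eigenvalues of $S(\zeta,0)$ have real part at most $-\theta\zeta^2$. If $r_0$ is the matrix with
$S(0,0)r_0=0$ and $\Pi r_0=I_m$, then
$F=-\Pi f_u(0,0)r_0-\Im\lambda_\zeta(1,0)I_m$ has real, simple, nonzero eigenvalues.
\end{enumerate}
We choose the conserved coordinates so that $F=\diag(F_1,\dots,F_m)$.

\smallskip\noindent
\textbf{Existence.} Put $\nu=\e^2$ and fix $\kappa$ with $\kappa^2\Re a<\Re b$. Assume that the bifurcation is
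supercritical, that is, that the Landau constant has negative real part. For small $\e>0$ there is then a
periodic traveling wave of wave number $1+\e\kappa$ and amplitude of order $\e$ whose conserved components have
mean zero \cite[Thm.~6.1]{WZ2}. A mean of size $\e^2$ reduces to this case on shifting the constant state.
We take the phase of the wave as the new space variable $x$. The system keeps the form \eqref{pde}, and the
wave becomes a steady $2\pi$-periodic solution
\[
\bar u=\e\Phi_1(1)+O(\e^2),\qquad \Phi_1(A):=Are^{ix}+c.c.,
\]
where $r$ is a critical eigenvector.

\smallskip\noindent
\textbf{Darcy reduction.} Let $X=\e(x+vt)$ and $T=\e^2t$, where $-v$ is the group velocity. Formal
solutions $\e\Phi_1(A)+\e^2r_0B+\cdots$ are governed by the singular amplitude equations of \cite{WZ1}.
With the plane wave divided out, they read
\begin{equation}\label{amp}
\begin{aligned}
A_T&=a(A_{XX}+2i\kappa A_X)+c(|A|^2-1)A+dAB,\\
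B_T&=\e^{-1}(FB+h|A|^2)_X+\text{nonsingular terms}.
\end{aligned}
\end{equation}
The scalar $c$, the complex row $d$ and the real column $h$ are defined in Section \ref{s:wave}. The
singular term disappears on the manifold $W=0$, where
\[
W:=B+F^{-1}h(|A|^2-1).
\]
Restricting the first equation to this manifold gives the \emph{Darcy equation}
\begin{equation}\label{darcy}
A_T=a(A_{XX}+2i\kappa A_X)+\hat c(|A|^2-1)A,\qquad \hat c=c-dF^{-1}h.
\end{equation}
For $m=0$ it is the usual complex Ginzburg--Landau equation.

\smallskip\noindent
\textbf{Stability.} Let $M_D(\xi)$ be the $2\times2$ symbol, acting on $(\hat\phi,\hat\rho)$, of the
linearization $\rho+i\phi\mapsto a(\partial_X^2+2i\kappa\partial_X)(\rho+i\phi)+2\hat c\rho$ of \eqref{darcy} at $A=1$.
We assume:
\begin{enumerate}
\item[(D1)] $\Re\hat c<0$, and $\Re\operatorname{spec}M_D(\xi)\le-\theta\xi^2/(1+\xi^2)$ for all $\xi\in\R$;
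\item[(D2)] $\gamma_j:=h_j\Re d_j/F_j<0$ for $j=1,\dots,m$.
\end{enumerate}
For $m=1$, (D2) is the condition $\Re c<\Re\hat c$ of \cite{WZ2}. We impose (D1) at every frequency because
Ginzburg--Landau plane waves can lose stability at finite wavelength \cite{AK,Bu}. A strict violation of
either condition makes $\bar u$ unstable (Remark \ref{r:sharp}). Appendix \ref{s:example} gives examples
for every $m$.

\subsection{Previous work}
Two theories apply near $\bar u$. The first justifies amplitude equations as $\e\to0$ on time intervals
$t\le T_0\e^{-2}$. It goes back to \cite{CE,vH,KSM,S1} and has recently been extended to general
quasilinear systems by Belin and Schneider \cite{BS1,BS2}. H\"acker, Schneider and Zimmermann \cite{HSZ}
treated a rapidly convected mean mode in the decoupled case $d=0$. Longer times have been reached by
restarting the amplitude equation on successive intervals \cite{MS,GLSZ}. This yields global existence, but
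not approximation by one solution of the amplitude equation.

The second theory proves diffusive stability as $t\to\infty$ for a fixed wave. See \cite{CEE,BK} for the
Ginzburg--Landau equation itself, \cite{S2,SSSU} for equations without conservation laws, and
\cite{JZ,JNRZ} for systems of conservation laws. For a bifurcating family, the admissible size of the
perturbation and the constants in these results depend on $\e$ in an uncontrolled way.

The paper \cite{WZ2} is devoted to the spectral stability of $\bar u$. In \cite[\S1.3.3]{WZ2} the authors
pose the problem of describing the nonlinear behavior uniformly in $\e$. They conjecture that the phase
derivative and the transverse modes both decay like $t^{-1/2}$ in $L^\infty$, the latter with a coefficient
of order $\e$, so that \eqref{darcy} governs the large-time behavior for unprepared data. Justifying
\eqref{darcy} for $d\ne0$, even for bounded $T$, is left open in \cite{WZ1} and \cite[\S1.3.2]{WZ2}.

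\subsection{Main results}
We take initial data
\begin{equation}\label{data}
u(x,0)=\bar u(x+\phi_0(\e x))+\e\Phi_1(A_0(\e x))+\e^2g_0(x,\e x),
\end{equation}
where $\phi_0$ and $g_0$ are real, $g_0$ is $2\pi$-periodic in its first argument, and
\[
\delta:=\|\phi_0\|_{L^\infty}+\|\phi_0'\|_{W^{12,1}(\R)}+\|A_0\|_{W^{12,1}(\R)}
+\|g_0\|_{W^{12,1}(\mathbb T\times\R)}.
\]
The phase $\phi_0$ may have different limits at $\pm\infty$. The term $g_0$ contains arbitrary mean modes, so
$W$ is initially of size $\delta$. We write $\tau=(1+T)^{1/2}$.

\medskip\noindent
\textbf{Main result 1.} The stability neighborhood has a fixed size in the Ginzburg--Landau scaling.

\begin{theorem}[Uniform nonlinear stability]\label{t:stab}
Assume {\rm(H1)--(H3)} and {\rm(D1)--(D2)} for the supercritical family $\bar u$ above. There are
$\e_0,\delta_0,C>0$ such that, for all $0<\e\le\e_0$ and all data \eqref{data} with $\delta\le\delta_0$, the
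system \eqref{pde} has a global classical solution. There is a phase $\phi(y,t)$ such that for $t\ge0$ and
$2\le p\le\infty$,
\begin{equation}\label{decay}
\|u(\cdot-\phi(\cdot,t),t)-\bar u\|_{L^p}+\|\phi_y(\cdot,t)\|_{L^p}
\le C\delta\,(\e^{-2}+t)^{-\frac12(1-\frac1p)},\qquad \|\phi(\cdot,t)\|_{L^\infty}\le C\delta.
\end{equation}
In particular, $\|u(t)-\bar u\|_{L^\infty}\le C\delta\e$ for all $t\ge0$.
\end{theorem}

The proof also identifies the amplitudes of the solution. Regard $\phi$ as a function of $Y=\e(y+vt)$ and
$T$, and put $k=\phi_Y$. With the usual second-order corrector $\Phi_2=r_0B+\cdots$, written out in
\eqref{Phi2}, we obtain functions $A(Y,T)$ and $B(Y,T)$ such that, uniformly in $y$,
\begin{equation}\label{rep}
u(y-\phi,t)=\bar u(y)+\e\Phi_1(A-1)+\e^2\big(\Phi_2(A,k,B)-\Phi_2(1,0,0)\big)
+O\big(\delta\e^2(\e+e^{-\theta t})\tau^{-1}\big).
\end{equation}
Here $\Phi_1$ and $\Phi_2$ are evaluated at $y$. The complex amplitude of the solution is thus
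$Ae^{i\phi}$.

\medskip\noindent
\textbf{Main result 2.} A single solution of the Darcy equation describes $u$ for all time.

\begin{theorem}[Global Darcy approximation]\label{t:darcy}
In the setting of Theorem \ref{t:stab}, the solution $A_D$ of \eqref{darcy} with
$A_D(\cdot,0)=e^{i\phi_0}+A_0$ is global. There is a speed $v=v(\e)$, independent of the data, such that
\begin{equation}\label{global}
\sup_{t\ge0}\ \sup_{x\in\R}\ \Big|u(x,t)-\e\big(A_D(\e(x+vt),\e^2t)\,re^{ix}+c.c.\big)\Big|
\le C\e^2(1+\delta|\log\e|).
\end{equation}
Moreover, for all $T\ge0$,
\begin{align}
\big\||A|-|A_D|\big\|_{L^\infty}+\big\|\partial_Y\arg(Ae^{i\phi})-\partial_Y\arg A_D\big\|_{L^\infty}
&\le C\delta\,\e|\log\e|\,(1+T)^{-1/2},\label{rel}\\
\|W\|_{L^\infty}&\le C\delta\big(\e(1+T)^{-1/2}+(1+T)^{-3/2}\big).\label{trans}
\end{align}
\end{theorem}

By \eqref{decay}, $k$ is $O(\delta T^{-1/2})$. By \eqref{trans}, $W$ is $O(\delta\e T^{-1/2})$ once
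$T\ge\e^{-1}$. These are the conjectured rates. If $\phi_0$ has a nonzero total jump, the Darcy wave number is
exactly of order $T^{-1/2}$ (Remark \ref{r:jump}). Then \eqref{rel} says that the \emph{relative} error
tends to zero with $\e$, uniformly for large $T$. To our knowledge, Theorem \ref{t:stab} and \eqref{global} are
new even for $m=0$.

\subsection{Discussion and open problems}
We replace \eqref{amp} by an exact system. We insert the classical ansatz in phase-modulated coordinates
and require the correction to lie in the stable Bloch subspace of the wave $\bar u$ itself. The linear part of the
amplitude equations then closes exactly, and every other remainder decays faster by $\tau^{-1}$. This
matters because a linear error, however small in $\e$, would accumulate over infinite time. All the
estimates are pointwise in frequency and use one weight, which records the clustering of the spectrum at the
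integers together with diffusive decay.

Several ingredients are borrowed. Modulated coordinates come from \cite{DSSS,JZ,JNRZ}, the separate scaling of
critical and damped modes from \cite{S1}, and weighted supremum norms in Fourier space from \cite{BK}. Working
with $k$ in place of $\phi$ is the balancing transformation of \cite{WZ2}, where joint analyticity of the
translational eigenvalue was also observed. The interlacing of speeds in Lemma \ref{l:relax} is Whitham's
condition for wave hierarchies \cite[Ch.~10]{W}. We do not use the stability criteria of \cite{WZ2}; the
spectral information we need is derived below.

The results require $\delta$ small, analytic coefficients and full parabolicity. It remains open to treat
large perturbations and hyperbolic--parabolic models. We do not claim that the logarithm in \eqref{global} or
the transient $(1+T)^{-3/2}$ in \eqref{trans} is optimal.

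\section{Exact amplitude equations}\label{s:exact}
From now on we divide $u$ and $\bar u$ by $\e$. Constants do not depend on $\e$ or on the data. Small
parameters are fixed in the order $\eta_0,\xi_0,\sigma_0,\e_0,\delta_0$.

\subsection{The wave and the coefficients}\label{s:wave}
We first recall why the wave is analytic in $\e$. Consider $2\pi$-periodic functions of
$(1+\e\kappa)x+\Omega t$ whose conserved components have mean zero. The last $m$ equations have mean zero
automatically. On this space the kernel of the linearization at onset consists of the critical modes alone.
Lyapunov--Schmidt reduction leaves an analytic equation
$\lambda(1+\e\kappa,\e^2)-i\Omega+c_0\mathsf a^2+\cdots=0$ for the amplitude $\mathsf a$, where $c_0$ is the Landau
constant. After division by $\e^2$, the implicit function theorem gives $\mathsf a/\e$ and $\Omega$ as analytic
functions of $\e$. So $\bar u$ is analytic in $\e$, with values in any fixed $H^s(\mathbb T)$.

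In the frame of the wave, write the equation as
\[
u_t=\cF_x+R=S(-i\partial_x,\e)u+\e Q(u,u)+\e^2\mathcal C(u,u,u)+\cdots,\qquad \cF=\cD u_x-f.
\]
The terms of degree $j$ in $u$ carry a factor $\e^{j-1}$. Let $r(\sigma,\e)$ be an analytic eigenvector of
$S(1+\sigma,\e)$ for the critical eigenvalue. Normalize it so that $r=r(0,\e)$ is the critical component of the first
Fourier coefficient of $\bar u$. Put $r'=\partial_\sigma r(0,\e)$, and let $\ell$ be the left eigenvector at
$\sigma=\e=0$ with $\ell r(0,0)=1$.

Write $[\cdot]_n$ for the coefficient of $e^{inx}$. For constant $A,B$, there are unique vectors
$\chi_0\in\ker\Pi$ and $\chi_2$ such that $\Phi_2^0=r_0B+|A|^2\chi_0+(A^2\chi_2e^{2ix}+c.c.)$ solves
$S\Phi_2^0+Q(\Phi_1,\Phi_1)=0$ at $\e=0$. The coefficients $c,d,h$ are defined by
\begin{equation}\label{coeff}
\begin{aligned}
\ell\,[2Q(\Phi_1,\Phi_2^0)+\mathcal C(\Phi_1,\Phi_1,\Phi_1)]_1\big|_{\e=0}&=c|A|^2A+dAB,\\
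\Pi[\cF(\Phi_1+\e\Phi_2^0)]_0&=\e\big((F+v)B+h|A|^2\big)+O(\e^2),
\end{aligned}
\end{equation}
where we normalize $f(0,\nu)=0$. Here $v=v(\e)$ is the real number, determined up to $O(\e^2)$, for which the critical eigenvalue in
the new frame satisfies
\begin{equation}\label{lam}
\lambda(1+\sigma,\e)=iv\sigma-a(\sigma^2+2\kappa\e\sigma)-c\e^2+O((|\sigma|+\e)^3).
\end{equation}
The constant term in \eqref{lam} comes from the bifurcation equation. Finally, put
\begin{equation}\label{Phi2}
\Phi_2(A,k,B)=\Phi_2^0+(-i\nabla A\,r'e^{ix}+c.c.),\qquad \nabla=\partial_Y+ik.
\end{equation}
Then $\bar u=\Phi_1(1)+\e\Phi_2(1,0,0)+O(\e^2)$.

\subsection{Function spaces}
Write a frequency as $\zeta=n+\sigma$ with $n\in\mathbb Z$ and $|\sigma|\le\frac12$. Set
\[
\xi=\sigma/\e,\qquad \eta=\xi/\e,\qquad \jb\xi=(1+\xi^2)^{1/2},\qquad \e_\xi=\e\jb\xi,\qquad
\omega=\jb{\tau\xi}^{-6}.
\]
For functions $g(Y,T)$ and $G(y,t)$ whose Fourier transforms are continuous in time, define
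\[
\|g\|_{\X_j}=\sup_{\xi\in\R,\,T\ge0}\frac{|\hat g(\xi,T)|}{\jb\xi^j\omega},\qquad
\|G\|_{\cO^j_s}=\sup_{\zeta\in\R,\,t\ge0}\frac{\e\jb\zeta^s|\hat G(\zeta,t)|}{\e_\xi^j\,\omega},
\]
for $0\le j\le4$ and $2\le s\le4$. We abbreviate $\cO^j=\cO^j_2$. For initial data we use the same norms at
$T=0$. A statement such as $g\in\tau^{-1}\X_j$ includes a bound on $\|\tau g\|_{\X_j}$ that is uniform in $\e$.

The \emph{band} is the set $|\xi|\le\sigma_0/\e$, where $\sigma_0<\frac18$ is a small constant. For $g$ with spectrum
in the band, $g\in\X_j$ is equivalent to $\e^jg\in\cO^j_s$, and $\e\X_{j+1}\subset\X_j$. For $g$ with
spectrum outside the band, $\X_j\subset\e\X_{j+1}$.

\begin{lemma}\label{l:calc}
For $j+j'\le4$ and $2\le p\le\infty$,
\begin{gather*}
\|\tau gg'\|_{\X_j}\le C\|g\|_{\X_j}\|g'\|_{\X_j},\qquad
\|\tau GG'\|_{\cO_s^{j+j'}}\le C\|G\|_{\cO^j_s}\|G'\|_{\cO^{j'}_s},\\
\|G(t)\|_{L^p}\le C\e^{j-1}(\e/\tau)^{1-1/p}\|G\|_{\cO^j}.
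\end{gather*}
If $\mu\ge|\xi|$ and $0\le T'\le T$, then
\begin{equation}\label{duh}
\begin{gathered}
e^{-\theta\mu^2(T-T')}\omega(T')\le Ce^{-\theta\mu^2(T-T')/2}\omega(T),\\
\int_0^T\mu e^{-\theta\mu^2(T-T')}(\tau^{-1}\omega)(T')\,dT'\le C\min\{\tau\mu,(\tau\mu)^{-1}\}\,\omega(T).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The function $\jb\xi^j\omega$ decreases in $|\xi|$, changes by a bounded factor when $\xi$ is halved, and has
integral $O(\tau^{-1})$. In a convolution, one of the two arguments has at least half the modulus of their sum.
This gives the first bound. The same is true of the distances to $\mathbb Z$. Since $d\sigma=\e\,d\xi$ and
$\jb n^{-s}*\jb n^{-s}\le C\jb n^{-s}$, the second bound follows. The third is the Hausdorff--Young inequality.

Next, $\omega(T')\le(1+\xi^2(T-T'))^3\omega(T)$, which gives the first line of \eqref{duh}. The remaining
integral $\int_0^T\mu e^{-\theta\mu^2(T-T')/2}(1+T')^{-1/2}dT'$ is $O(\tau\mu)$ on dropping the exponential.
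It is $O((\tau\mu)^{-1})$ on splitting at $T/2$.
\end{proof}

\subsection{The modulated equation and its residual}
Let $J=1-\e k$, $\tilde u(y,t)=u(y-\phi,t)$ and $w=J\tilde u$. The equation for $u$, multiplied by $J$, is
\begin{equation}\label{mod}
\mathcal E(\phi,w):=w_t-\tilde\cF_y-JR(\tilde u)=0,\qquad
\tilde\cF=\cD(\tilde u)\tilde u_y/J-f(\tilde u)-\phi_t\tilde u,
\end{equation}
where $\phi_t=\e vk+\e^2\phi_T$. Only derivatives of $\phi$ occur. If $L$ is the linearized operator about $\bar u$, the
linearization of $\mathcal E$ at $(0,\bar u)$ is
\begin{equation}\label{linE}
(\dot\phi,\dot w)\longmapsto(\partial_t-L)\big(\dot w+(\dot\phi\bar u)_y\big).
\end{equation}

Take $A=1+\rho+iq$, with real $k,\rho,q,B$ whose spectra lie in the band. Our ansatz is
\[
w_{app}=J\big(\bar u+\Phi_1(A-1)\big)+\e\big(\Phi_2(A,k,B)-\Phi_2(1,0,0)\big).
\]
Since $\phi$ and $q$ play the same role, we shall prescribe $q$, subject to
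$\|\tau q\|_{\X_0}+\|\tau q_T\|_{\X_2}\le C\delta$. The unknowns are measured by
\[
\|(\phi,\rho,B)\|=\|\rho\|_{\X_0}+\|(k,B)\|_{\X_1}+\|(\phi_T,\rho_T,\e B_T)\|_{\X_2}.
\]

We count orders as follows. The \emph{jet variables} are $\rho,q$ (order $0$), $\e k,\e B$ (order $1$),
$\e^2\phi_T,\e^2\rho_T,\e^2q_T,\e^3B_T$ (order $2$), and their images under powers of $\e\partial_Y$. Each factor $\e$ or
$\e\partial_Y$ adds one to the order. Consider a convergent power series in $\e$ and finitely many jet variables, with smooth
periodic coefficients. Suppose that every term contains a jet variable and has order at least $j$, where $j\le3$. By
Lemma \ref{l:calc}, its sum lies in $\cO^j$ and depends analytically on small $(\phi,\rho,B)$. The terms that
contain $q$ or at least two jet variables sum to an element of $\tau^{-1}\cO^j$.

From here on $[G]_n$ denotes the part of $G$ with $|\zeta-n|\le\sigma_0$, demodulated by $e^{-iny}$. For polynomials of
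degree at most three in the jet variables, this is the formal coefficient of $e^{iny}$ restricted to the band,
because $4\sigma_0<1$.

\begin{lemma}\label{l:res}
The residual $\Res=\mathcal E(\phi,w_{app})$ is such a series, with no terms of order $0$ or $1$. On the band,
\begin{align*}
\ell[\Res]_1&=\e^2\cG+(\text{\rm order}\ge3),\\
\Pi[\Res]_0&=\e^3B_T-\e^2(FB+h|A|^2)_Y+\e\partial_Y(\text{\rm order}\ge2),
\end{align*}
where
\[
\cG=A_T+i\phi_TA-a(\nabla^2+2i\kappa\nabla)A-c(|A|^2-1)A-dAB.
\]
\end{lemma}

\begin{proof}
Every term contains a jet variable because $\bar u$ is an exact solution. Terms of order $j$ have degree at most
$j+1$, so we may compute with formal harmonics up to order $2$. On $g(Y,T)e^{iny}$, the derivatives in the
original variables act as
\[
\partial_x=in+\e\nabla_n,\qquad
\partial_t=\e v\nabla_n+\e^2\big(\partial_T+\phi_T(in+\e\nabla_n)\big),\qquad
\nabla_n=J^{-1}(\partial_Y+ink).
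\]
We have $w_{app}/J=\Phi_1(A)+\e\Phi_2+(\text{order}\ge2)$. An order-$2$ term in this expression affects the residual
at order $2$ only through $S(n,0)$ on the harmonic $n$, and $\ell S(1,0)=0$. We may therefore ignore such terms,
and likewise the difference between $\nabla$ and $\nabla_1$.

By \eqref{lam},
\[
(iv\sigma-S(1+\sigma,\e))(r+\sigma r')=\big(a(\sigma^2+2\kappa\e\sigma)+c\e^2\big)r
+\tfrac12\sigma^2S(1,0)\partial_\sigma^2r(0,0)+O((|\sigma|+\e)^3).
\]
This is an identity between polynomials in $\sigma$, so we may substitute $\sigma=-i\e\nabla_1$ and apply it to $A$. Thus the linear
terms on the first harmonic begin at order $2$. There $\ell$ maps them to
$\e^2(A_T+i\phi_TA-a(\nabla^2+2i\kappa\nabla)A+cA)$. The order-$1$ terms on the harmonics $0,\pm2$ cancel by the
choice of $\Phi_2^0$. At order $2$, the only nonlinear terms on the first harmonic are those in \eqref{coeff}; the
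corrections to $Q(\Phi_1,\Phi_1)$ and the terms containing $r'$ lie on even harmonics. This proves the first formula.

For the second, $\Pi\Res=\partial_t\Pi w_{app}-\partial_y\Pi\tilde\cF$ and $\Pi[w_{app}]_0=\e B$ exactly. Up to order $1$,
the zeroth harmonic of $\Pi\tilde\cF$ is given by \eqref{coeff}, since the terms containing $k$ or $\nabla A$ lie on the
harmonics $\pm1$. The two terms containing $v$ cancel.
\end{proof}

\subsection{Projection onto the critical modes}
Let $L_\sigma=e^{-i\sigma y}Le^{i\sigma y}$ act on periodic functions, or equivalently on the sequences
$(\hat G(n+\sigma))_n$. At $\sigma=\e=0$ it has a semisimple eigenvalue $0$ of multiplicity $m+2$, and the rest of its
spectrum is stable. For small $(\sigma,\e)$ let $P$ be the corresponding Riesz projection. It is analytic in
$(\sigma,\e)$ and has a smooth kernel \cite[Ch.~VII]{K}. Put $P=0$ for $|\sigma|>\sigma_0$.

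For $q=0$, the linear part of $w_{app}-\bar u+(\phi\bar u)_y$ is, in each Bloch fiber,
\[
\hat\phi\,e_\phi+\hat\rho\,e_\rho+e_B\,\e\hat B,\qquad
e_\phi=\bar u_y+O(\sigma),\quad e_\rho=\Phi_1(1)+O(\e_\xi),\quad e_B=r_0,
\]
up to the common factor $\e^{-1}e^{iv\sigma t}$. At $\sigma=\e=0$ the columns of $\bfe=(e_\phi,e_\rho,e_B)$ form a basis of
the range of $P$. So there are analytic functionals $\bfe^*=(e_\phi^*,e_\rho^*,e_B^*)$ with $\bfe^*P=\bfe^*$ and
$\bfe^*\bfe=I$. They satisfy $\bfe^*L_\sigma=K\bfe^*$, where $K=\bfe^*L_\sigma\bfe$, and
\begin{equation}\label{dual}
e_\rho^*+ie_\phi^*=\ell[\cdot]_1+O(\e_\xi),\qquad e_B^*=\Pi[\cdot]_0+O(\sigma).
\end{equation}
The second relation is exact at $\sigma=0$ for every $\e$. Indeed, $\Pi[\cdot]_0$ annihilates the range of $L_0$ and takes the
values $(0,0,I_m)$ on $\bfe$.

We seek $w=w_{app}+V$ with $PV=0$, and write $\mathcal E=\Res+(\partial_t-L)V+\cN$. Then \eqref{mod} is equivalent to
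\begin{equation}\label{split}
\bfe^*(\Res+\cN)=0\ \text{ on the band},\qquad (\partial_t-L)V=-(1-P)(\Res+\cN).
\end{equation}
By \eqref{mod}, $\cN=\partial_y\cN_1+\cN_0$ with $\Pi\cN_0=0$. Each term of $\cN_0$ and $\cN_1$ is $V$ or $V_y$ times a factor of order at
least $1$ that contains a jet variable or $V$. Hence
\begin{equation}\label{N}
V\in\cO^j_4\quad\Longrightarrow\quad \cN_0,\cN_1\in\tau^{-1}\cO_3^{j+1}\qquad(j=1,2).
\end{equation}
Put $\Xi=(\phi,\rho,B,V)$ and $\|\Xi\|=\|(\phi,\rho,B)\|+\|V\|_{\cO^1_4}$. Put also $U=(k,\rho,B)$ and
$|\hat U|_\xi=|\hat\rho|+(|\hat k|+|\hat B|)/\jb\xi$.

\begin{proposition}\label{p:exact}
For small $\|\Xi\|$ and $\delta$, the first equation in \eqref{split} is the following system on the band:
\begin{equation}\label{exact}
\begin{aligned}
\hat\cG&=\e\cR_1\hat U+\hat G_1,\\
\hat B_T&=i\eta\big(F\hat B+h\,\widehat{(|A|^2-1)}\big)+i\xi\cR_2\hat U+i\xi\hat G_2 .
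\end{aligned}
\end{equation}
The first line stands for two real equations. The remainders have these properties.
\begin{enumerate}
\item[(a)] $\cR_1$ and $\cR_2$ are analytic in $(\xi,\e)$ up to $\e=0$, and
$|\cR_1\hat U|\le C\jb\xi^3|\hat U|_\xi$, $|\cR_2\hat U|\le C\jb\xi^2|\hat U|_\xi$.
\item[(b)] The block of $\cR_2$ acting on $\hat B$ is $F'+i\xi E+O(\e\jb\xi^2)$, with $F'$ and $E$ real and $E_{jj}>0$.
\item[(c)] $\|\tau(G_1,G_2)\|_{\X_2}\le C(\delta+\|\Xi\|^2)$, with Lipschitz constant $C(\delta+\|\Xi\|)$ in $\Xi$.
\item[(d)] If $V\in\cO^2_4+e^{-\theta t}\cO^1_4$, then $G_1\in\mathcal Y:=\tau^{-1}(\e\X_3+e^{-\theta t}\X_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Res$ has order at least $2$, \eqref{dual} and Lemma \ref{l:res} show that the two formulas of that lemma remain true
with $e_\rho^*+ie_\phi^*$ and $e_B^*$ in place of $\ell[\cdot]_1$ and $\Pi[\cdot]_0$. Divide them by $\e^2$ and $\e^3$.

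By \eqref{linE}, the part of $\bfe^*\Res$ that is linear in $(\phi,\rho,B)$ is exactly
\[
(iv\sigma+\e^2\partial_T-K)(\hat\phi,\hat\rho,\e\hat B)^{\mathsf T}.
\]
So the linear parts of the remainders contain no $T$-derivative. They are multipliers, analytic in $(\sigma,\e)$, acting on
$(\hat\rho,\e\hat k,\e\hat B)$. Their total orders are at least $3$ in the first equation, and at least $2$ after the factor $\sigma$ in the
second. Substituting $\sigma=\e\xi$ gives (a).

The other terms of $\Res$ contain $q$ or two jet variables. They contribute $\e\tau^{-1}\X_3$ to $G_1$ and
$\tau^{-1}\X_2$ to $G_2$. By \eqref{dual} and the form of $\cN$, the expression $e_B^*\cN$ has a factor $\sigma$. So \eqref{N} gives (c) and (d).

Finally, $K(-\sigma)=\overline{K(\sigma)}$ because $L$ is real. Taylor expansion of the lower right block of $K$ thus gives
\[
K_{BB}=i\sigma\big(v+F+\e F'+i\sigma E+O(\e_\xi^2)\big)
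\]
with $F'$ and $E$ real. At $\e=0$ the harmonics decouple, and the eigenvalues of $K_{BB}$ are the small eigenvalues of
$S(\sigma,0)$. Their real parts are $-\sigma^2E_{jj}+O(\sigma^3)$, so $E_{jj}>0$ by (H3).
\end{proof}

\section{Uniform linear estimates}\label{s:linear}
We write the linear part of \eqref{exact}, with a source, as
\begin{equation}\label{lin}
\hat U_T=\Gamma(M\hat U+\hat g),\qquad \Gamma=\diag(i\xi,1,i\eta I_m),\qquad g=(g_\phi,\ g_\rho,\ g_s+\e g_B).
\end{equation}
The first component of $M\hat U+\hat g$ is $\hat\phi_T$. The matrix $M(\xi,\e)$ is analytic,
$M(-\xi,\e)=\overline{M(\xi,\e)}$, and its last $m$ rows are $(0,2h,F)+\e\cR_2$. In this section we assume
\begin{equation}\label{source}
\|\rho(0)\|_{\X_0}+\|(k,B)(0)\|_{\X_1}+\|\tau g_s\|_{\X_0}+\|\tau(g_\phi,g_\rho,g_B,\partial_Tg_s)\|_{\X_2}\le1 .
\end{equation}

Two elementary facts will be used. First, a bound $|e^{T\mathsf K}|\le Ce^{-2\beta T}$ persists, with $\beta$ in place of
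$2\beta$, under perturbations of $\mathsf K$ of norm at most $\beta/C$.

Second, let $\mathsf K_0=\diag(0,i\eta F)$, with a
first block of any size. Let $H_d$ retain the first diagonal block and the other $m$ diagonal entries of a matrix $H$. If
$|H|/|\eta|$ is small, then
\begin{equation}\label{av}
(I+\mathsf X)^{-1}(\mathsf K_0+H)(I+\mathsf X)=\mathsf K_0+H_d+O(|H|^2/|\eta|),\qquad \mathsf X=O(|H|/|\eta|).
\end{equation}
Indeed, $[\mathsf K_0,\mathsf X]=H_d-H$ can be solved because $0,F_1,\dots,F_m$ are distinct.

\subsection{Case (i) $|\xi|\le\xi_0$: the translational mode}
Write $M$ in blocks $M_{ij}$ by separating $k$ from $(\rho,B)$. Then
\[
M_{22}(0,0)=\begin{pmatrix}2\Re c&\Re d\\2h&F\end{pmatrix},\qquad \det M_{22}(0,0)=2\Re\hat c\,\det F\ne0 .
\]
Let $\Gamma'=\diag(1,i\xi,\e I_m)$, so that $\Gamma\Gamma'=i\xi I$. Let $\Gamma_2,\Gamma_2'$ be the lower blocks. The implicit
function theorem solves $\alpha=M_{11}-M_{12}(M_{22}-\alpha\Gamma'_2)^{-1}M_{21}$ near $\xi=\e=0$. We obtain analytic $\alpha$,
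$\bfr=(1,\bfr_\rho,\bfr_B)^{\mathsf T}$ and $\bfl=(1,\bfl_\rho,\bfl_B)$ with
\[
M\bfr=\alpha\Gamma'\bfr,\qquad \bfl M=\alpha\,\bfl\,\Gamma' .
\]
At $\e=0$ the last rows say $\bfr_B=-2F^{-1}h\,\bfr_\rho$. Eliminating $B$ shows that $\alpha,\bfr_\rho,\bfl_\rho$ then coincide with the
same objects for the Darcy equation. In particular, $i\xi\alpha(\xi,0)$ is the neutral eigenvalue of $M_D$. Since
$\Im\alpha$ is odd in $\xi$, (D1) gives $\Re(i\xi\alpha)\le-\theta\xi^2$ for small $\xi$ and $\e$.

Replacing $v$ by $v+\e\varsigma$ replaces $\alpha$ by $\alpha-\varsigma$. We use the $O(\e^2)$ freedom in $v$ to make the real number
$\alpha_0=\alpha(0,\e)$ independent of $\e$. This fixes the speed in Theorem \ref{t:darcy}, and gives
\begin{equation}\label{alpha}
\alpha(\xi,\e)-\alpha(\xi,0)=O(\e\xi).
\end{equation}

Introduce the coordinates
\[
k^\flat=\hat k+i\xi\bfl_\rho\hat\rho+\e\bfl_B\hat B,\qquad
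U^\flat=(\rho^\flat,B^\flat)=(\hat\rho-\bfr_\rho\hat k,\ \hat B-\bfr_B\hat k).
\]
This change of variables and its inverse are bounded. It turns \eqref{lin} into
\begin{equation}\label{flat}
k^\flat_T=i\xi\alpha k^\flat+i\xi\,\bfl\hat g,\qquad
U^\flat_T=K^\flat U^\flat+\Gamma_2\begin{pmatrix}\hat g_\rho-i\xi\bfr_\rho\hat g_\phi\\
\hat g_s+\e(\hat g_B-\bfr_B\hat g_\phi)\end{pmatrix}.
\end{equation}
Here $K^\flat=\Gamma_2M_{22}-i\xi(\bfr_\rho,\bfr_B)^{\mathsf T}M_{12}$. With $\mathbf 1_\rho=(1,0)^{\mathsf T}$,
\begin{equation}\label{Kflat}
K^\flat=K^0(\eta)+O(\xi)+\mathbf 1_\rho O(\e),\qquad
K^0(\eta)=\begin{pmatrix}2\Re c&\Re d\\2i\eta h&i\eta F\end{pmatrix}.
\end{equation}

\subsection{Case (i), continued: the relaxation block}

\begin{lemma}\label{l:relax}
There is $\eta_0\in(0,1)$ such that the following holds for $\xi_0$ and $\e_0$ small. If $|\eta|\ge\eta_0$, then
$|e^{TK^\flat}|\le Ce^{-\theta T}$. If $|\eta|\le\eta_0$, then
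\[
K^\flat=\lambda_0P_0+\sum_{j=1}^mi\eta z_jP_j,\qquad \Re\lambda_0\le-\theta,\qquad \Re(i\eta z_j)\le-\theta\eta^2 .
\]
The $\lambda_0,z_j$ and the complementary projections $P_j$ are analytic in $(\eta,\e)$. At $\eta=0$, the $z_j$ are real and
the range of $P_0$ is spanned by $\mathbf 1_\rho$.
\end{lemma}

\begin{proof}
Put $F_0=0$ and $\gamma_0=\Re\hat c$. Then $\gamma_0,\dots,\gamma_m$ are all negative, and their sum is $\Re c$. For $\eta\ne0$, a
Schur complement computation shows that $i\eta z$ is an eigenvalue of $K^0(\eta)$ exactly when
\[
\mathfrak h(z):=\sum_{j=0}^m\frac{|\gamma_j|}{F_j-z}=\frac{i\eta}2 .
\]
Since $\Im\mathfrak h(z)$ has the sign of $\Im z$, every eigenvalue has real part $-\eta\Im z<0$.

In the variables $(\rho,B+2F^{-1}h\rho)$, the matrix $K^0$ is $\diag(0,i\eta F)$ plus a constant matrix with diagonal entries
$2\gamma_0,\dots,2\gamma_m$. By \eqref{av} for large $|\eta|$, and by compactness otherwise, $e^{TK^0}$ decays exponentially, uniformly on
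$|\eta|\ge\eta_0$ for any $\eta_0>0$. By \eqref{Kflat} this persists for $K^\flat$ when $\xi_0$ and $\e_0$ are small.

For small $\eta$, regard $K^\flat$ as an analytic function of $(\eta,\e)$; it equals $K^0$ at $\e=0$. At $\eta=0$ only its first row is nonzero.
So it has a simple eigenvalue $\lambda_0$ near $2\Re c$, with eigenvector $\mathbf 1_\rho$ at $\eta=0$, and the complementary block is
divisible by $i\eta$. At $\eta=\e=0$ the eigenvalues of the quotient are the $m$ zeros of $\mathfrak h$. These are real and simple, since
one lies between each pair of adjacent poles. This gives analytic $z_j$ and $P_j$, with
$z_j(-\eta,\e)=\overline{z_j(\eta,\e)}$. Thus $\Im z_j$ is odd in $\eta$, and
$\partial_\eta\Im z_j(0,0)=1/(2\mathfrak h'(z_j))>0$.
\end{proof}

Put $\mu=\min\{|\eta|,1\}$, and note that $\mu\ge|\xi|$. We claim that
\begin{equation}\label{low}
|k^\flat|\le C\omega,\qquad |U^\flat|\le C\jb{\tau\mu}^{-1}\omega,\qquad |\rho^\flat_T|\le C\tau^{-1}\omega .
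\end{equation}
The first bound follows from \eqref{flat} and \eqref{duh}.

For $|\eta|\le\eta_0$ we have $P_j\Gamma_2=O(\eta)$ when $j\ge1$. So
\eqref{duh} gives $|P_jU^\flat|\le C\jb{\tau\eta}^{-1}\omega$ for $j\ge1$, and $|P_0U^\flat|\le C\tau^{-1}\omega$. It follows that
$|K^\flat U^\flat|\le C\tau^{-1}\omega$, which proves the other two bounds.

For $|\eta|\ge\eta_0$ the source $i\eta\hat g_s$ is large, and we remove it by passing to
$U^\flat+(0,F^{-1}\hat g_s)$. By \eqref{Kflat} and \eqref{source}, the source for this unknown is $O(\tau^{-1}\omega)$. Hence
$|U^\flat|\le C\tau^{-1}\omega$. The first row of $K^\flat$ is bounded, so the last bound follows too.

We also record two expansions near $\xi=0$:
\begin{align}
k^\flat&=e^{i\alpha_0\xi T}k^\flat(0)+O(\tau|\xi|)&&\text{for }|\xi|\le\xi_0/\tau,\label{exp1}\\
\hat B&=\sum_{j=0}^me^{is_j\xi T}C_j\begin{pmatrix}\hat k(0)\\\hat B(0)\end{pmatrix}+O(\tau|\eta|)&&\text{for }|\eta|\le\eta_0/\tau.\label{exp2}
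\end{align}
Here the argument $0$ refers to time. The real numbers $s_j$ and the uniformly bounded matrices $C_j$ depend only on $\e$.
The first expansion follows from \eqref{duh} and $\alpha=\alpha_0+O(\xi)$. In the same way, for $j\ge1$,
\[
P_jU^\flat=e^{i\eta z_j(0,\e)T}P_j|_{\eta=0}\,U^\flat(0)+O(\tau|\eta|).
\]
Now $P_j|_{\eta=0}$ annihilates $\mathbf 1_\rho$, and the last $m$ rows of $P_0$ are $O(\eta)$. Since $\hat B$ is a combination of $k^\flat$ and
$B^\flat$ with coefficients independent of $\xi$, up to an error $O(\xi)$, we obtain \eqref{exp2}.

\subsection{Case (ii) $\xi_0\le|\xi|\le\sigma_0/\e$}
Use the unknown
\[
U^\sharp=\Big(\hat k/(i\xi),\ \hat\rho,\ \jb\xi^{-1}\big(\hat B+F^{-1}(2h\hat\rho+\hat g_s)\big)\Big).
\]
By Proposition \ref{p:exact}(a) and \eqref{source},
\[
U^\sharp_T=(\diag(0,0,i\eta F)+H)U^\sharp+O(\jb\xi^2\tau^{-1}\omega),\qquad H=O(\jb\xi^2).
\]
The first $2\times2$ block of $H$ is $M_D+O(\e\jb\xi^3)$. By Proposition \ref{p:exact}(b), its last $m\times m$ block is
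\[
i\xi F'-\xi^2E+2F^{-1}h\Re d+O(\e\jb\xi^3).
\]
Here $|H|/|\eta|\le C\e_\xi$, which is small. So \eqref{av} conjugates the system matrix to
\begin{equation}\label{blocks}
\diag\big(M_D(\xi),\mu_1,\dots,\mu_m\big)+O(\e_\xi\jb\xi^2),\qquad \Re\mu_j=2\gamma_j-\xi^2E_{jj}.
\end{equation}
By (D1), (D2) and $\Re a>0$, the exponential of the first term is $O(e^{-\theta\jb\xi^2T})$. This persists when $\sigma_0$ and $\e_0$ are
small. By \eqref{duh} with $\jb\xi$ in place of $\mu$, we get $|U^\sharp|\le C\omega$.

\subsection{Final result}

\begin{proposition}\label{p:lin}
Under \eqref{source}, the solution of \eqref{lin} on the band satisfies $\|(\phi,\rho,B)\|\le C$, and
\eqref{low}--\eqref{exp2} hold for $|\xi|\le\xi_0$.

If $PV(0)=0$ and $PG=0$, the solution of
$(\partial_t-L)V=G$ satisfies $PV=0$. It is the sum of a term of norm at most $C\|V(0)\|_{\cO^1_4}$ in $e^{-\theta t}\cO^1_4$ and a term of
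norm at most $C\|G\|_{\cO^2}$ in $\cO^2_4$.
\end{proposition}

\begin{proof}
Cases (i) and (ii) bound $k,\rho,B$, and the equation then bounds $\phi_T,\rho_T,\e B_T$.

For $V$, work in one Bloch fiber with the norms $|V|_s=\sup_n\jb n^s|\hat V(n+\sigma)|$. Let
$\tilde L=L_\sigma-(L_\sigma+1)P$. At $\e=0$ this operator is block diagonal in $n$. By (H1)--(H3), the exponential of its $n$th block is
$O(e^{-2\theta\jb n^2t})$, uniformly in $\sigma$. Let $\varpi(t)$ be any weight with
$e^{-\theta(t-t')}\varpi(t')\le C\varpi(t)$ for $t'\le t$. The solution of $V_t=\tilde LV+G$ then obeys
\[
\sup_t|V|_4/\varpi\le C|V(0)|_4/\varpi(0)+C\sup_t|G|_2/\varpi .
\]
For $\e>0$, $\tilde L$ changes by $O(\e)$ as a map from $|\cdot|_4$ to $|\cdot|_2$. A Neumann series preserves solvability and the estimate.
Since $(PV)_t=-PV$, we have $PV=0$ and $\tilde LV=L_\sigma V$. Take $\varpi=e^{-\theta t}$ for the data and $\varpi=\omega$ for the source, and decrease $\theta$.
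\end{proof}

\begin{remark}\label{r:sharp}
For fixed $\xi\ne0$ and small $\e$, the reduction to \eqref{blocks} does not use (D1) or (D2). Hence $L$ has unstable spectrum for
small $\e$ if some $M_D(\xi)$ has an eigenvalue of positive real part, or if some $\gamma_j>0$.
\end{remark}

\section{Nonlinear stability}\label{s:nonlinear}
\subsection{Decomposition of the data}
Let $\phi(\cdot,0)$ be the convolution of $\phi_0$ with a fixed real Schwartz function whose Fourier transform equals $1$ near
$0$ and is supported in $[-1,1]$. Then $k(0)$ and $\phi_0-\phi(0)$ are $O(\delta)$ in $W^{12,1}$. Substitute $x=y-\phi$ in
\eqref{data}, so that $\e x=X(Y):=Y-\e\phi(Y,0)$. The function $\phi_0(X(Y))-\phi(Y,0)$ is $O(\delta)$ in $W^{11,1}$. The chain rule gives
\[
w(0)=J\bar u+\Phi_1(\tilde A-1)+\e\tilde g(y,Y),\qquad \tilde A(Y)=e^{-i\phi(Y,0)}A_D(X(Y),0),
\]
with $\tilde A-1$ and $\tilde g$ of size $O(\delta)$ in $W^{10,1}$. The Fourier coefficients of $\tilde g$ are
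$O(\delta\jb n^{-4}\jb\xi^{-6})$. So $\e\tilde g(y,\e y)$ is $O(\delta)$ in $\cO^1_4$. The same holds for the contribution to $\Phi_1(\tilde A-1)$ of the
frequencies of $\tilde A$ outside the band.

Seek $A(0)$ as the band part of $\tilde A$ plus a correction $A'$. The condition $\bfe^*(w(0)-w_{app})=0$ takes the form
\[
(\Im A',\Re A',\e B(0))=\Psi(A',\e B(0)).
\]
In the norm of $\cO^1$, we have $\Psi(0)=O(\delta)$. The Lipschitz constant of $\Psi$ is $O(\sigma_0+\e)$, because every occurrence of the
unknowns in $\Psi$ carries an extra factor $O(\e_\xi)$. The contraction principle gives $w(0)=w_{app}+V(0)$ with $PV(0)=0$ and
\begin{equation}\label{init}
\e^{-1}\|A(0)-\tilde A\|_{\X_1}+\|B(0)\|_{\X_1}+\|V(0)\|_{\cO^1_4}\le C\delta .
\end{equation}

We shall also need
\begin{equation}\label{mass}
\hat B(0)=\hat\beta_0+O(\delta\xi)\quad\text{for }|\xi|\le1,\qquad \|\beta_0\|_{L^1}\le C\delta .
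\end{equation}
To see this, integrate the oscillating part of $\Pi(w(0)-J\bar u)$ once in its periodic variable. This writes that function as
$\e\beta_0+\e\partial_Y\beta_1$, with $\beta_0,\beta_1$ of size $O(\delta)$ in $L^1(dY)$. On the band it equals $\e B(0)+\Pi[V(0)]_0$.
The last term has a factor $\sigma$, by \eqref{dual} and $e_B^*V(0)=0$.

\subsection{The iteration}
Prescribe $\hat q=e^{-\jb\xi^2T}\,\widehat{\Im A(0)}$. This satisfies the bound on $q$ assumed above. System \eqref{exact} is
\eqref{lin} with
\[
g_s=h(\rho^2+q^2),\qquad g_B=G_2,\qquad g_\rho+ig_\phi=G_1-(\cG-\cG_{lin}),
\]
restricted to the band, where $\cG_{lin}$ is the part of $\cG$ linear in $(\phi,\rho,B)$. By Lemma \ref{l:calc} and Proposition
\ref{p:exact}(c), the left side of \eqref{source} is at most $C(\delta+\|\Xi\|^2)$. The sources have Lipschitz constant $C(\delta+\|\Xi\|)$.

Given $\Xi$ with the initial values above, solve \eqref{lin} with these sources. Then solve the second equation of \eqref{split}. In it,
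evaluate the linear part of $\Res$ at the new $(\phi,\rho,B)$ and all other terms at $\Xi$. By Proposition \ref{p:lin}, Lemma \ref{l:res} and
\eqref{N}, the result has norm at most $C(\delta+\|\Xi\|^2)$, with Lipschitz constant $C(\delta+\|\Xi\|)$. For $\delta\le\delta_0$ the map
is a contraction on a ball of radius $O(\delta)$. Its fixed point satisfies
\begin{equation}\label{apriori}
\|\Xi\|\le C\delta,\qquad V=O(\delta)\ \text{ in }\ \cO^2_4+e^{-\theta t}\cO^1_4 .
\end{equation}

The weight $\jb\zeta^{-4}$ makes $w,w_y,w_{yy}$ bounded and continuous, and then so is $w_t$. Since $|\phi_y|\le C\delta\e$, the map
$y\mapsto y-\phi$ is a diffeomorphism. So \eqref{mod} yields a global classical solution of \eqref{pde}. It is the only small solution with
two bounded derivatives, by the usual parabolic energy estimate.

Now $\tilde u-\bar u\in\cO^0$ and $\phi_y=\e k\in\cO^1$, with norms $O(\delta)$. Restore the factor $\e$ in $u$ and note that
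$\e/\tau=(\e^{-2}+t)^{-1/2}$. Lemma \ref{l:calc} then gives the first estimate in \eqref{decay}, and also \eqref{rep}. The bound on $\phi$
itself is proved in Section \ref{s:phase}.

\section{Global validity of the Darcy approximation}\label{s:darcy}
\subsection{Polar form}
Put
\[
Z=\log A+i\phi=\varrho+i\vartheta,\qquad \sk=\vartheta_Y,\qquad \sB=W-2F^{-1}h\varrho,\qquad \sU=(\sk,\varrho,\sB).
\]
Then $\sB-B=\mathsf b:=F^{-1}h(e^{2\varrho}-1-2\varrho)$. All the bounds below are of size $O(\delta)$. We have
$\sU-U\in\tau^{-1}(\X_1\times\X_0\times\X_1)$ and $\mathsf b_T\in\tau^{-1}\X_2$. Direct computation gives
\[
\cG/A=Z_T-a(Z_{YY}+2i\kappa Z_Y)-2c\varrho-d\sB-N,\qquad N=N_\rho+iN_\phi:=aZ_Y^2+\hat c(e^{2\varrho}-1-2\varrho).
\]
The point of these variables is that the nonlinearity $N$ does not contain the mean modes.

By \eqref{apriori} and Proposition \ref{p:exact}(d), $G_1\in\mathcal Y$. The part of $\cG$ outside the band is nonlinear, so it lies in
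$\e\tau^{-1}\X_3$. Dividing by $A$ and replacing $U$ by $\sU$ in $\e\cR_1U$ produce further terms in $\mathcal Y$. So on the band,
\begin{equation}\label{polar}
\hat\sU_T=\Gamma(M\hat\sU+\hat{\mathsf g})+(0,0,\hat{\mathsf b}_T),\qquad
\mathsf g-(N_\phi,N_\rho,0)\in\mathcal Y\times\mathcal Y\times\e\tau^{-1}\X_2 .
\end{equation}

The function $Z_D=\log A_D=\varrho_D+i\vartheta_D$ must solve
\[
\partial_TZ_D=a(\partial_Y^2+2i\kappa\partial_Y)Z_D+2\hat c\varrho_D+N(Z_D).
\]
Section \ref{s:linear} applies to this equation on the whole frequency line, with $m=0$, $c=\hat c$ and $\cR_1=0$. Contraction gives a global
solution with $\varrho_D\in\X_0$ and $k_D=\partial_Y\vartheta_D\in\X_1$, of size $O(\delta)$. It satisfies \eqref{exp1}, with error $O(\delta\tau|\xi|)$, and
$|\rho_D^\flat|\le C\delta\tau^{-1}\omega$.

We write $\Delta Z=Z-Z_D$, $\Delta k=\sk-k_D$, and so on. By \eqref{init} and the definition of $\tilde A$,
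\begin{equation}\label{Z0}
\|\Delta Z(0)\|_{\X_1}\le C\delta\e .
\end{equation}

\subsection{Amplitude and wave number}
Put $\Lambda=\e|\log\e|$. Let $\mathfrak d$ be the least constant such that, for all $\xi$ and $T$,
\begin{equation}\label{err}
|\Delta\hat k|\le\mathfrak d\,\Lambda\jb\xi^2\omega,\qquad
|\Delta\hat\varrho|\le\mathfrak d\,\big(\Lambda\jb\xi+\jb{\tau\eta}^{-1}\big)\omega .
\end{equation}
It is finite by \eqref{apriori}. We show that $\mathfrak d\le C\delta'$, where $\delta'=\delta(1+\mathfrak d)$. For small $\delta$ this gives
$\mathfrak d\le C\delta$.

We have
\begin{equation}\label{logs}
\int\jb{\tau\eta}^{-1}\omega\,d\xi\le C\Lambda\tau^{-1},\qquad
(\jb{\tau\eta}^{-1}\omega)*\omega\le C\Lambda\tau^{-1}\omega .
\end{equation}
The second bound follows from the first if $\tau|\xi|\le1$. Otherwise split the convolution as in Lemma \ref{l:calc}, and use that
$\jb{\tau\eta}^{-1}\le2\e$ wherever $\tau|\xi|\ge\frac12$. Also $|\xi|\jb{\tau\eta}^{-1}\le\e$, so $\Delta Z_Y$ is $O(\mathfrak d\Lambda)$ in $\X_2$. Therefore
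\[
\|\tau\Delta N\|_{\X_2}\le C\delta\mathfrak d\Lambda .
\]
In the estimates below, sources with a factor $e^{-\theta t}$ are handled by the first line of \eqref{duh} and
$\int_0^\infty e^{-\theta t}dT=\e^2/\theta$.

\smallskip\noindent
\emph{Outside the band.} Here $\e\jb\xi\ge\sigma_0$, so \eqref{err} holds with $C\delta$ by \eqref{apriori}.

\smallskip\noindent
\emph{The range $\xi_0\le|\xi|\le\sigma_0/\e$.} The second line of \eqref{exact} says that
\[
\hat W=(i\eta F)^{-1}\hat B_T+O(\delta\e\jb\xi^2\omega).
\]
Also $2c\varrho+d\sB=2\hat c\varrho+dW$, and $\hat B/\eta=O(\delta\e\omega)$. Hence the vector
\[
\begin{pmatrix}\Delta\hat\vartheta\\\Delta\hat\varrho\end{pmatrix}-\begin{pmatrix}\Im d\\\Re d\end{pmatrix}(i\eta F)^{-1}\hat B
\]
solves the system with matrix $M_D$ and source $O\big((\delta'\Lambda\jb\xi+\delta e^{-\theta t})\jb\xi^2\omega\big)$. By \eqref{Z0} and
\eqref{duh}, it is $O(\delta'\Lambda\jb\xi\omega)$. This is \eqref{err} with $C\delta'$.

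\smallskip\noindent
\emph{The range $|\xi|\le\xi_0$.} Apply the change of variables leading to \eqref{flat} to \eqref{polar}, and put
\[
\Delta^\flat=\hat\sk+i\xi\bfl_\rho\hat\varrho+\e\bfl_B\hat B-k_D^\flat .
\]
The use of $B$ in place of $\sB$ removes the source $\mathsf b_T$. By \eqref{alpha} and \eqref{Z0},
\begin{gather*}
\Delta_T^\flat=i\xi\alpha\Delta^\flat+O(\delta\e\xi^2\omega)+O\big(|\xi|(\delta'\Lambda+\delta e^{-\theta t})\tau^{-1}\omega\big),\\
\Delta^\flat(0)=\e\bfl_B\hat B(0)+O(\delta\e\xi).
\end{gather*}
So \eqref{duh} gives
\begin{equation}\label{Dflat}
\Delta^\flat=e^{i\xi\alpha T}\e\bfl_B\hat B(0)+O\big(\delta'\Lambda\min\{\tau|\xi|,1\}\,\omega\big).
\end{equation}

Next let $\sU^\flat=(\varrho^\flat,\sB^\flat)=(\hat\varrho-\bfr_\rho\hat\sk,\ \hat\sB-\bfr_B\hat\sk)$. By \eqref{low} and the bound on $\sU-U$,
we have $|\sU^\flat|\le C\delta\jb{\tau\mu}^{-1}\omega$. We claim that
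\begin{equation}\label{Drho}
|\varrho^\flat-\rho_D^\flat|\le C\delta'\big(\Lambda+\jb{\tau\eta}^{-1}\big)\omega .
\end{equation}
For $|\eta|\le1$ each of the two terms obeys this bound.

For $|\eta|\ge1$, put $W^\flat=\sB^\flat+2F^{-1}h\varrho^\flat$. The first component of
$K^\flat\sU^\flat$ is $\lambda_s\varrho^\flat+\beta W^\flat+O(\delta\e\omega)$. Here $\beta(\xi)$ is a bounded row, and
$\lambda_s(\xi)=2\Re\hat c+O(\xi)$ is the coefficient in the equation for $\rho_D^\flat$. By \eqref{Kflat}, the other components give
$\sB^\flat_T=i\eta FW^\flat+O(\delta\tau^{-1}\omega)$. Consequently
\[
(\partial_T-\lambda_s)\big(\varrho^\flat-\rho_D^\flat-\beta(i\eta F)^{-1}\sB^\flat\big)
=O\big((\delta'\Lambda+\delta e^{-\theta t}+\delta(\tau|\eta|)^{-1})\,\omega\big).
\]
The initial value is $O(\delta\e+\delta/|\eta|)$, and $\Re\lambda_s\le-\theta$. So \eqref{duh} proves \eqref{Drho}.

Finally,
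\begin{equation}\label{back}
\begin{aligned}
\Delta\hat k&=\Delta^\flat-\e\bfl_B\hat B-i\xi\bfl_\rho\Delta\hat\varrho+O(\delta\e\xi\omega),\\
\Delta\hat\varrho&=\varrho^\flat-\rho_D^\flat+\bfr_\rho\Delta\hat k+O(\delta\e\omega).
\end{aligned}
\end{equation}
Solve this system, which is possible for small $\xi_0$, and use $|\xi|\jb{\tau\eta}^{-1}\le\e$. We obtain \eqref{err} with $C\delta'$.

Thus $\mathfrak d\le C\delta$. Integrating \eqref{err} in $\xi$ with the help of \eqref{logs} proves \eqref{rel}.

\subsection{The phase}\label{s:phase}
Since the sine integral is bounded,
\begin{equation}\label{dir}
\Big|\,\mathrm{p.v.}\!\int_{|\xi|\le\xi_1}e^{i\xi Y}\hat g(\xi)\,\frac{d\xi}\xi\Big|\le C\|g\|_{L^1}
\qquad\text{for all }Y\in\R,\ \xi_1>0.
\end{equation}
By \eqref{Z0} and $\partial_T\Delta\vartheta\in\X_2$, the function $\Delta\vartheta(T)$ has an integrable Fourier transform, namely
$\Delta\hat k/(i\xi)$. We estimate the inversion integral.

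By \eqref{err}, the region $|\xi|\ge\xi_0/\tau$ contributes $O(\delta\Lambda)$. For $|\xi|\le\xi_0/\tau$, \eqref{Dflat} and \eqref{back} give
\[
\Delta\hat k=\e\,\bfl_B|_{\xi=0}\big(e^{i\alpha_0\xi T}\hat B(0)-\hat B(T)\big)+O\big(\delta\Lambda\tau|\xi|+|\xi\Delta\hat\varrho|\big).
\]
The last term contributes $O(\delta\Lambda)$. The first term is $O(\delta\e)$, so on $\e\eta_0/\tau\le|\xi|\le\xi_0/\tau$ it contributes
$O(\delta\e|\log\e|)$. On $|\xi|\le\e\eta_0/\tau$, use \eqref{exp2}, \eqref{mass} and $\|k(0)\|_{L^1}\le C\delta$. The errors there contribute $O(\delta\e)$, and
so do the main terms, by \eqref{dir}. Hence
\begin{equation}\label{phase}
\sup_{T\ge0}\|Z-Z_D\|_{L^\infty}\le C\delta\Lambda .
\end{equation}

In the same way, $\vartheta_D(T)-\vartheta_D(0)$ has Fourier transform $(\hat k_D(T)-\hat k_D(0))/(i\xi)$, and
$\|k_D(0)\|_{L^1}\le C\delta$. For $\hat k_D(T)$, use \eqref{exp1} and \eqref{dir} on $|\xi|\le\xi_0/\tau$, and absolute values elsewhere. For
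$\hat k_D(0)$, use \eqref{dir} on $|\xi|\le1$, and absolute values elsewhere. This gives $\|\vartheta_D\|_{L^\infty}\le C\delta$. By \eqref{phase},
$\phi=\vartheta-\arg A$ is $O(\delta)$, which completes the proof of Theorem \ref{t:stab}.

Return to the unscaled solution. At $x=y-\phi$, \eqref{rep} gives
\[
u(x,t)=\e\big(e^{Z(Y,T)}re^{ix}+c.c.\big)+O(\e^2),\qquad Y=\e(x+vt)+\e\phi .
\]
Since $\phi$ and $\partial_YZ_D$ are $O(\delta)$, \eqref{global} follows from \eqref{phase}.

\subsection{The transverse modes}
It remains to prove \eqref{trans}. By \eqref{apriori} we may assume $T\ge1$. The frequencies $|\xi|\ge\xi_0$ contribute $O(\delta\tau^{-6})$, since
$W\in\X_1$.

Put $\omega'=\jb{\tau\xi}\omega$. We first show that time derivatives gain a factor $\tau^{-1}$:
\[
|\hat\varrho_T|+|\hat Z_{YT}|\le C\delta\tau^{-1}\jb\xi^2\omega' .
\]
For $Z_{YT}$ this follows from $Z_T\in\X_2$ and $|\xi|\omega\le\tau^{-1}\omega'$. For $\varrho_T$, note that
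$\varrho_T-\rho_T\in\tau^{-1}\X_2$. If $|\xi|\ge\xi_0$, then $\omega\le C\tau^{-1}\omega'$. If $|\xi|\le\xi_0$, use
$\hat\rho_T=\rho_T^\flat+i\xi\bfr_\rho\hat\phi_T$ and \eqref{low}. The product estimate in $\X_2$ holds with $\omega'$ in place of $\omega$, by the same proof. So
\[
|\partial_T\hat N_\rho|+|\hat{\mathsf b}_T|\le C\delta\tau^{-2}\omega'\qquad\text{for }|\xi|\le\xi_0 .
\]

The vector $\mathbf s=(1,-2F^{-1}h)^{\mathsf T}$ is tangent to the Darcy manifold, and $K^0(\eta)\mathbf s=2\Re\hat c\,\mathbf 1_\rho$. Put
\[
U^\natural=\sU^\flat+\mathbf s\,\hat N_\rho/(2\Re\hat c).
\]
By \eqref{polar}, \eqref{flat} and \eqref{Kflat}, for times at least $\frac12$,
\[
U^\natural_T=K^\flat U^\natural+O(\delta\tau^{-2}\omega')+\mathbf 1_\rho\,O(\delta\e\tau^{-1}\omega).
\]
Lemma \ref{l:relax} gives $|e^{TK^\flat}|\le Ce^{-\theta\mu^2T}$ and
$|e^{TK^\flat}\mathbf 1_\rho|\le C(e^{-\theta T}+\mu e^{-\theta\mu^2T})$. Apply Duhamel's formula on $[T/2,T]$, starting from
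$|U^\natural|\le C\delta\omega$. The result is
\[
|U^\natural|\le C\delta\big(\jb{\tau\mu}^{-2}\omega'+\e\omega\big).
\]
Now
\[
\hat W=(2F^{-1}h,\ I_m)\,U^\natural+(\bfr_B+2F^{-1}h\bfr_\rho)\hat\sk,\qquad \bfr_B+2F^{-1}h\bfr_\rho=O(\e).
\]
So $\hat W$ obeys the same bound as $U^\natural$. Finally,
\[
\int_{|\xi|\le\xi_0}\jb{\tau\mu}^{-2}\omega'\,d\xi\le\int\jb{\tau\eta}^{-2}d\xi+\tau^{-2}\int\omega'\,d\xi\le C(\e\tau^{-1}+\tau^{-3}).
\]
This proves \eqref{trans} and completes the proof of Theorem \ref{t:darcy}. \qed

\begin{remark}\label{r:jump}
Let $\psi$ be a Schwartz function with $\psi(0)=1$ and $\hat\psi$ supported in $[-\xi_0,\xi_0]$, and let $L_0\ge1$. By \eqref{exp1},
\[
\int k_D(Y,T)\,\psi\Big(\frac{Y+\alpha_0T}{L_0\tau}\Big)dY=\phi_0(+\infty)-\phi_0(-\infty)+O(\delta/L_0)+o(1)
\qquad\text{as }T\to\infty .
\]
If the jump is nonzero, taking $L_0$ large shows that $\liminf_{T\to\infty}\tau\|k_D\|_{L^\infty}>0$.
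\end{remark}

\appendix
\section{Examples}\label{s:example}
Let $p_t=\cD_0p_{xx}+G(p,\nu)$, with $G(0,\nu)=0$, be an analytic reaction--diffusion system at a nondegenerate, supercritical, stationary
Turing bifurcation. The Brusselator is an example for suitable parameters \cite{SZJV}. Label the components so that the first entry $r_1$ of the critical
eigenvector is nonzero. For distinct nonzero numbers $F_1,\dots,F_m$ and small $\varsigma>0$, consider
\[
p_t=\cD_0p_{xx}+G\Big(p,\ \nu+\sum_j\beta_j\Big),\qquad
\partial_t\beta_j=\partial_x^2\beta_j+F_j\,\partial_x(\beta_j-\varsigma p_1^2).
\]
The linearization at zero is block diagonal, and (H1)--(H3) hold with $a,b>0$. By \eqref{coeff}, $d_j=b$ and
$h_j=-2\varsigma F_j|r_1|^2$. So the mean modes are fully coupled, and $\gamma_j=-2\varsigma b|r_1|^2<0$.

The coefficient $\hat c$ differs by $O(\varsigma)$
from the negative Landau coefficient of the original system. For the real Ginzburg--Landau equation, (D1) holds in the Eckhaus band
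$3\kappa^2a<b$, and (D1) is an open condition on $(a,\hat c,\kappa)$. Hence Theorems \ref{t:stab} and \ref{t:darcy} apply for every such $\kappa$ once $\varsigma$ is small.

\end{document}
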